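\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{arith}{Theorem}
\renewcommand{\thearith}{\Alph{arith}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question}{Problem}
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\diam}{\operatorname{diam}}
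\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[A square-root bound for moving targets]{A square-root bound for moving targets and quantitative equidistribution in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a rational function of degree $d>1$ over a complete algebraically closed non-archimedean field of positive characteristic, and let $a$ be a non-constant rational function. We prove that the logarithmic proximity function of $f^n$ and $a$ is $O(d^{n/2+\epsilon n})$ at every non-classical point of the Berkovich projective line, unless $f$ and $a$ are simultaneously subadditive. The roots of $f^n=a$ therefore equidistribute exponentially fast. We also bound the sum of their squared multiplicities with the optimal exponent. Over function fields this gives the optimal exponent in adelic equidistribution for moving targets.
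\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an algebraically closed field of characteristic $p>0$, complete for a non-trivial absolute value. Write $\sP^1$ for the Berkovich projective line over $K$ and $\sH^1:=\sP^1\setminus\bP^1$. For $\cS\in\sH^1$, let $\rho(\cS)$ be $1$ plus the hyperbolic distance from $\cS$ to the Gauss point $\cS_{\can}$. Let $f\in K(z)$ have degree $d>1$ and equilibrium measure $\mu_f$, and let $a\in K(z)$ be non-constant. For $n$ large, let $m_w=m_w(n)$ be the multiplicity of $w\in\bP^1$ as a root of $f^n=a$, and put
\begin{gather*}
 \nu_n^a:=\frac{1}{d^n+\deg a}\sum_{w\in\bP^1}m_w\delta_w.
\end{gather*}
The chordal distance $[f^n(z),a(z)]$ extends continuously to a function $[f^n,a]_{\can}$ on $\sP^1$. Okuyama \cite[Theorem 1]{Oku13} proved that $\nu_n^a\to\mu_f$ if and only if $\log[f^n,a]_{\can}=o(d^n)$ on $\sH^1$, and that the $\mu_f$-mean of $\log[f^n,a]_{\can}$ is then $o(d^n)$. His criterion says neither when this happens nor how fast.

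Call $(f,a)$ a \emph{subadditive pair} if, after conjugating both functions by one M\"obius transformation,
\begin{gather*}
 f(z^\ell)=\psi(z)^\ell\quad\text{and}\quad a(z^\ell)=\chi(z)^\ell
\end{gather*}
for some $\ell\ge1$ prime to $p$ and separable polynomials $\psi,\chi$ of the form $c+\sum_i c_iz^{p^i}$. A \emph{test function} is a continuous function on $\sP^1$ that is piecewise affine on a finite subtree of $\sH^1$ and locally constant off it. Test functions are dense in $C^0(\sP^1)$.

Our main result replaces $o(d^n)$ by $d^{n/2+o(n)}$, unconditionally for all other pairs.

\begin{mainth}\label{th:main}
Suppose that $(f,a)$ is not a subadditive pair. For every $\epsilon>0$ there is $C>0$ such that, for all large $n$ and all $\cS\in\sH^1$,
\begin{gather}
 0\le-\log[f^n,a]_{\can}(\cS)\le C\,d^{(1/2+\epsilon)n}\rho(\cS).\label{eq:main}
\end{gather}
Moreover, for all large $n$ and all test functions $\phi$,
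\begin{gather}
 \left|\int_{\sP^1}\phi\,\rd(\nu_n^a-\mu_f)\right|\le C\,d^{-(1/2-\epsilon)n}\int_{\sH^1}\rho\,\rd|\Delta\phi|,\label{eq:rate}\\
 \left|\int_{\sP^1}\log[f^n,a]_{\can}\,\rd\mu_f\right|\le C\,d^{(1/2+\epsilon)n}.\label{eq:mean}
\end{gather}
\end{mainth}

The exclusion of subadditive pairs cannot be dropped; see Section \ref{sec:adelic}.

We call $f$ \emph{dynamically affine} if $f\circ\pi=\pi\circ\psi$, where $A$ is $\bG_a$, $\bG_m$ or an elliptic curve, $\psi:A\to A$ is an isogeny followed by a translation, and $\pi:A\to\bP^1$ is the quotient by a finite group of automorphisms of the curve $A$ containing no non-trivial translation (cf.\ \cite{Bridy}).

\begin{mainth}\label{th:mult}
Suppose that $(f,a)$ is not a subadditive pair, and let $\epsilon>0$. Then
\begin{gather}
 \sum_w m_w^2=O(d^{(1+\epsilon)n}).\label{eq:diag}
\end{gather}
If $f$ is not dynamically affine, there is an integer $k$ such that
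\begin{gather}
 \sum_w\max\{m_w-k,0\}=O(d^{(1/2+\epsilon)n}).\label{eq:excess}
\end{gather}
In that case $f^n=a$ has $\gg d^n$ distinct roots, and the fixed points of $f^n$ in $\bP^1$, each counted once, equidistribute towards $\mu_f$.
\end{mainth}

Since $\sum_w m_w>d^n$, the exponent in \eqref{eq:diag} is optimal. This gives an optimal rate over function fields. Let $\Lip(\phi)$ be the chordal Lipschitz constant of $\phi$ on $\bP^1$, and $\langle\phi,\phi\rangle$ its Dirichlet energy.

\begin{arith}\label{th:adelic}
Let $L$ be the function field of a curve over a field of characteristic $p$, and let $K$ be the completion of $\overline L$ at a place of that curve. Suppose that $f,a\in L(z)$ do not form a subadditive pair. For every $\epsilon>0$ there is $C>0$ such that, for all large $n$ and all test functions $\phi$,
\begin{gather*}
 \left|\int_{\sP^1}\phi\,\rd(\nu_n^a-\mu_f)\right|\le C\,d^{-(1/2-\epsilon)n}\max\{\Lip(\phi),\langle\phi,\phi\rangle^{1/2}\}.
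\end{gather*}
The exponent $1/2$ cannot be increased.
\end{arith}

In characteristic $0$, the convergence $\nu_n^a\to\mu_f$ is due to Lyubich \cite{Lyubich} over $\mathbb C$ and to Favre and Rivera-Letelier \cite[Th\'eor\`eme B]{FR10} over non-archimedean fields. The latter authors noted that it fails for $f=z+z^p$ and $a=z$. In characteristic $p$, the closest earlier result is due to Okuyama \cite{Oku18}. He proved the convergence, without a rate, when $f$ has no potentially good reduction. Theorem \ref{th:adelic} is deduced from \eqref{eq:diag} by the energy method of \cite{FR06}. Okuyama \cite{Oku16} extended that method to divisors with multiplicities and applied it to $f^n=a$ in characteristic $0$.

The proof of \eqref{eq:main} uses an auxiliary differential equation, as in Osgood's improvement of Liouville's inequality \cite{Osgood}; Hindes \cite{Hindes} has applied Osgood's theorem to orbits. Write $n=r+s$, with $s$ slightly larger than $n/2$. We find a differential polynomial of degree $d^{\epsilon n}$ that kills the algebraic function $f^{-r}\circ a$ but not $f^s$.

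Section \ref{sec:jets} shows that invariant varieties of jets have large dimension unless $f$ is dynamically affine. This is a characteristic $p$ counterpart of Casale's theorem on the Galois envelope of a rational map \cite{Casale}. Section \ref{sec:proof} derives a zero estimate from it, in the manner of Nesterenko and Philippon \cite{NP}, and proves Theorems \ref{th:main} and \ref{th:mult} for these maps. Section \ref{sec:affine} treats dynamically affine maps, and Section \ref{sec:adelic} proves Theorem \ref{th:adelic}.

We do not know whether the exponent in the pointwise bound \eqref{eq:main} is optimal, and we leave the following open.

\begin{question}
Does \eqref{eq:main} hold with $d^{\epsilon n}$ in place of $d^{(1/2+\epsilon)n}$? Does Theorem \ref{th:adelic} hold for all $K$ of characteristic $p$ and all $f,a\in K(z)$ not forming a subadditive pair?
\end{question}

\section{Background}\label{sec:facts}

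For the Berkovich line and its potential theory, see \cite{BR10,FR10}. The letter $C$ denotes constants independent of $n$ and $\cS$. Theorems \ref{th:main} and \ref{th:mult} are invariant under M\"obius conjugation, so we assume $f(\infty)=\infty$.

Each $\cS\in\sH^1$ is an absolute value $|\cdot|_\cS$ on $K(z)$, and $\diam\cS\ge e^{-\rho(\cS)}$. Let $D_i$ be the Hasse derivatives, so that $\phi(z+t)=\sum_iD_i\phi(z)t^i$.

\begin{fact}\label{th:lip}
For $\phi\in K(z)$ non-constant, $\cS\mapsto\log|\phi|_\cS$ and $\phi:\sH^1\to\sH^1$ are $(\deg\phi)$-Lipschitz for the hyperbolic distance. Type II points are dense for this distance, so it suffices to prove \eqref{eq:main} at such points. At them, $|D_i\phi|_\cS\le|\phi|_\cS(\diam\cS)^{-i}$. Since $f$ is chordally Lipschitz, $\rho(\cS)\le\rho(f(\cS))+C$.

It follows that a fixed $\phi\in\overline{K(z)}^*$ satisfies $|\log|\phi||\le C\rho(\cS)$ for every extension $|\cdot|$ of $|\cdot|_\cS$. If $\phi\notin K$, then also
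\begin{gather}
 |\phi-c|\ge e^{-C\rho(\cS)}\quad\text{for all }c\in K.\label{eq:nonconst}
\end{gather}
To see this, let $P(z,\phi)=0$ with $P$ irreducible, and suppose $|\phi-c|\le1$. The coefficients of $P(z,c)$ are polynomials in $c$ without a common zero. Hence $e^{-C\rho(\cS)}\le|P(z,c)|\le e^{C\rho(\cS)}|\phi-c|$.
\end{fact}

Throughout, $\cS$ is of type II, $\rho:=\rho(\cS)$, and $M:=-\log[f^n,a]_{\can}(\cS)$. In bounding $M$, we may assume that $M/\rho$ exceeds any given constant.

\begin{lemma}\label{th:close}
If $M/\rho$ is large enough, then $|D_i(f^n-a)|_\cS\le e^{-M+C(i+1)\rho}$ for all $i\ge0$, and $\rho(f^j(\cS))\le Cn\rho$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
As $M>\log\max\{1,|a|_\cS\}$, we have $\max\{1,|f^n|_\cS\}=\max\{1,|a|_\cS\}$. So $|f^n-a|_\cS\le e^{-M+C\rho}<\diam a(\cS)$, which forces $f^n(\cS)=a(\cS)$. Both claims now follow from Fact \ref{th:lip}.
\end{proof}

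Let $G_k$ be the group, under composition, of series $g=g_1t+\dots+g_kt^k$ modulo $t^{k+1}$ with $g_1\ne0$. It is a solvable matrix group, and the homotheties $t\mapsto\lambda t$ form a maximal torus. The series $t+ct^{\ell+1}+\cdots$ with $c\ne0$ has \emph{depth} $\ell$ and \emph{leading coefficient} $c$. Put
\begin{gather*}
 \partial\phi(x):=\sum_{i\ge1}D_i\phi(x)t^i,
\end{gather*}
truncated when it is viewed in $G_k$. Then $\partial(\phi\circ\phi')(x)=\partial\phi(\phi'(x))\circ\partial\phi'(x)$ for any two functions $\phi,\phi'$.

\begin{fact}\label{th:cited}
We use three classical results.
\begin{enumerate}
\item (Eisenstein) If $\sum c_it^i$ is an algebraic power series over a field, then $c_i$ is an integer polynomial of degree $O(i+1)$ in finitely many fixed elements of the field.
\item (Koll\'ar \cite{Kollar}) Let $\kappa\ge2$ and $E\ge3$. If $h_j\in\bF_p[b_1,\dots,b_\kappa]$ have degree $\le E$ and no common zero over $\overline{\bF}_p$, then $1=\sum_jq_jh_j$ with $\deg q_j\le E^\kappa$.
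\item (Yu \cite{Yu}) For non-zero $\xi,\xi'$ in a number field and a prime $\mathfrak p$, we have $\ord_{\mathfrak p}(\xi^n-\xi')\le C\log n$ whenever $n\ge2$ and $\xi^n\ne\xi'$.
\end{enumerate}
\end{fact}

For a closed set $V\subset\bA^m$ over an algebraically closed field $\kk$, let $H_V(D)$ be the dimension of the space of restrictions to $V$ of polynomials of degree $\le D$. The upper bound below is Chardin's \cite{Chardin}, valid for all reduced equidimensional $V$. The lower bound is of the type due to Chardin and Philippon \cite{CP}; we include a proof valid in every characteristic.

\begin{lemma}\label{th:hilbert}
Let $V$ be a union of $e$-dimensional components of the zero set of some polynomials of degree $\le\delta$. For $D\ge m\delta$,
\begin{gather*}
 \binom{D-m\delta+e}{e}\deg V\le H_V(D)\le\binom{D+e}{e}\deg V.
\end{gather*}
\end{lemma}

\begin{proof}
Choose general affine coordinates $(u,X)\in\bA^e\times\bA^{m-e}$. Then $Z:=V\cap\{u=0\}$ consists of $\deg V$ points at which $u|_V$ is \'etale. They are isolated zeros of $m-e$ polynomials $P_i(X)$ of degree $\le\delta$. Put $\mathcal A:=\prod_{z\in Z}\cO_z/(P)$. Write
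\begin{gather*}
 P_i(X)-P_i(Y)=\sum_jB_{ij}(X,Y)(X_j-Y_j),\qquad\deg B_{ij}<\delta,
\end{gather*}
and let $B:=\det(B_{ij})\in\mathcal A\otimes\mathcal A$. Cramer's rule gives $(X_j-Y_j)B=0$. So $I:=\{(\mathrm{id}\otimes\lambda)B:\lambda\in\mathcal A^*\}$ is an ideal of $\mathcal A$, and it is spanned by polynomials of degree $\le m\delta$. For $z\in Z$, the determinant $B(z,Y)$ is non-zero in $\cO_z/(P)$ by Wiebe's lemma \cite[Corollary 2.3.10]{BH}. Hence $I$ lies in no maximal ideal, and $I=\mathcal A$.

There are thus $\deg V$ polynomials $Q_i$ of degree $\le m\delta$ that are linearly independent on $Z$. The products $u^\alpha Q_i$ are linearly independent on $V$, as one sees from the lowest-order terms in $u$ at the points of $Z$.
\end{proof}

\section{Invariant varieties of jets}\label{sec:jets}

Let $f$ be separable, and let $X_j\to\bP^1$ be the Galois closure of $f^j$. Define a rational self-map of $\bA^2\times G_k\subset\bA^{k+2}$ by
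\begin{gather*}
 \Phi(x,y,g):=\bigl(f(x),f(y),\partial f(y)\circ g\circ\partial f(x)^{-1}\bigr).
\end{gather*}

\begin{definition}
A separable $f$ over an algebraically closed field is \emph{$(k,N)$-free} if every irreducible closed $W\subset\bA^2\times G_k$ that dominates $\bA^2$ and satisfies $\overline{\Phi(W)}=W$ has dimension $\ge N$.
\end{definition}

\begin{proposition}\label{th:free}
Suppose that $X_{j_0}$ has genus $\ge2$ for some $j_0$. Then the coefficients of $f$ lie in a finitely generated subring $R\subset K$ with the following property. For every $N$ there is $k$ such that, for every homomorphism $b:R\to\overline{\bF}_p$, the specialization $f_b$ is separable of degree $d$ and $(k,N)$-free.
\end{proposition}

The proof needs three lemmas. For $\ell$ prime to $p$, put $\theta_{\ell,c}:=t(1+ct^\ell)^{-1/\ell}$.

\begin{lemma}\label{th:groups}
Given $k_0\le k_1$ and $N$, the following holds for all large $k$. Let $U\subset\{g_1=1\}$ be an algebraic subgroup of $G_k$, over an algebraically closed field of characteristic $p$, with $\dim U<N$ and with non-trivial image in $G_{k_0}$.
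\begin{enumerate}
\item If $U$ is connected, it preserves no form $\phi(t)\rd t$ modulo $t^k$ with $\phi(0)\ne0$.
\item If the homotheties normalize $U$, its image in $G_{k_1}$ consists of series $\theta_{\ell,c}$ with $\ell<k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are counterexamples $U^{(k)}$ for infinitely many $k$. Let $\bK$ be a non-principal ultraproduct of their base fields. Coefficientwise limits of sequences $g^{(k)}\in U^{(k)}$ form a non-trivial group $\cU\subset t+t^2\bK[[t]]$.

(1) Put $U_0:=U^{(k)}$. Let $U_{i+1}$ be the closed subgroup generated by the commutators and $p$-th powers in $U_i$; it is connected. If $U_i\ne1$, the leading coefficient at the least depth maps $U_i$ onto $\bG_a$ and kills $U_{i+1}$. So $U_N=1$.

Let $Z$ be the last non-trivial group among the limits of the $U_i$. It is abelian of exponent $p$, and the leading coefficient at its least depth $\ell$ maps it onto $\bK$. So $Z$ has a finite subgroup $V$ of order $q>\ell+1$ all of whose non-trivial elements have depth $\ell$. The different of $\bK((t))$ over $\bK((t))^V$ has exponent $(q-1)(\ell+1)$. Hence every $V$-invariant form has order $\equiv-(\ell+1)$ modulo $q$. But the limit form is invariant and has order $0$, a contradiction.

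(2) Each depth occurring in $U^{(k)}$ contributes one dimension, so $\cU$ has fewer than $N$ depths. Let $\ell$ be the largest. The elements of depth $\ell$ and the identity form a central subgroup $Z$, which the leading coefficient identifies with $\bK$. Its non-trivial elements have order $p$. So $p\nmid\ell$, since the ramification break of an Artin--Schreier extension is prime to $p$.

Put $w:=t^{-\ell}$, and write $Z=\{\vartheta_c:c\in\bK\}$ with
\begin{gather*}
 w\circ\vartheta_c=w+c+\sum_{j\ge1}e_j(c)t^j.
\end{gather*}
Conjugation by homotheties gives $e_j(\lambda^\ell c)=\lambda^{\ell+j}e_j(c)$. So $e_j=0$ unless $\ell\mid j$, and then $e_j(c)=e_j(1)c^{1+j/\ell}$. Suppose that $j$ is least with $e_j\ne0$. Then $e_j$ is additive, so $q:=1+j/\ell$ is a power of $p$. The coefficient of $t^{j+\ell}$ in $w\circ\vartheta_c\circ\vartheta_{c'}$ is
\begin{gather*}
 e_{j+\ell}(c)+e_{j+\ell}(c')+e_j(1)c^qc'.
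\end{gather*}
This is not symmetric in $c,c'$, a contradiction. Hence $\vartheta_c=\theta_{\ell,c}$.

For $g\in\cU$, the Laurent series $w\circ g-w$ is $Z$-invariant. It is constant, since $Z$ has arbitrarily large finite subgroups. Thus $\cU=Z$ and $\ell<k_0$, contrary to the choice of the $U^{(k)}$.
\end{proof}

For transcendental $x,x'$ with $f^r(x)=f^r(x')$, put
\begin{gather*}
 \gamma_{x,x'}:=\partial f^r(x')^{-1}\circ\partial f^r(x).
\end{gather*}
Then $x'+\gamma_{x,x'}$ is the Taylor series of $x'$ as an algebraic function of $x$.

\begin{lemma}\label{th:structure}
Let $f\in\kk(z)$ be separable of degree $>1$ and not $(k,N)$-free. Over some algebraically closed $\kk'\supset\kk$, there are an algebraic subgroup $H\subset G_k$ with $\dim H<N$ and an element $\sigma\in G_k(\overline{\kk'(z)})$ such that
\begin{gather}
 \sigma(x')\circ\gamma_{x,x'}\circ\sigma(x)^{-1}\in H\label{eq:H}
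\end{gather}
for all such $x,x'$ transcendental over $\kk'$ and all determinations of $\sigma(x),\sigma(x')$. Moreover, either $H$ contains the homotheties, or its identity component $H^0$ lies in $\{g_1=1\}$ and preserves a form as in Lemma \ref{th:groups}(1).
\end{lemma}

\begin{proof}
Take an invariant dominant $W$ with $\dim W<N$. For algebraically independent $x,y$, its fibers satisfy
\begin{gather*}
 \partial f(y)\,W_{x,y}\,\partial f(x)^{-1}=W_{f(x),f(y)}.
\end{gather*}
Indeed, the left side lies in the right side, and both have the same pure dimension and the same number of components. Put $\kk':=\overline{\kk(y)}$ and $W_x:=W_{x,y}$. Iterating gives $W_x=W_{x'}\gamma_{x,x'}$.

The set of $(x,x')$ with $W_x\in W_{x'}G_k$ is constructible. It contains the generic points of the curves $f^r(x)=f^r(x')$, so it is dense in $\bA^2$. For a general $x_*\in\kk'$ we therefore have $W_z=W_{x_*}\sigma$ with $\sigma\in G_k(\overline{\kk'(z)})$. The right stabilizer $H$ of $W_{x_*}$ has dimension $<N$ and satisfies \eqref{eq:H}. If $g\mapsto g_1$ maps $H$ onto $\bG_m$, then $H$ contains a maximal torus of $G_k$. After conjugating $H$ and changing $\sigma$ accordingly, it contains the homotheties.

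Otherwise $g_1^m=1$ on $H$ for some $m\ge 1$. By \eqref{eq:H} with $x=x'$, the element $\sigma_1^m$ is purely inseparable over $\kk'(z)$. So there are $\phi\in\kk'(z)^*$ and $m'\ge1$ with
\begin{gather*}
 \phi(x')(\rd x'/\rd x)^{m'}=\phi(x)\quad\text{for all such }x,x'.
\end{gather*}
We can arrange $p\nmid m'$. Indeed, if $p\mid m'$, we extract $p$-th roots when $\phi$ is a $p$-th power, and otherwise take logarithmic derivatives, which replaces $(\phi,m')$ by $(\phi'/\phi,1)$.

Now repeat the previous paragraph with $W_x$ replaced by the pair formed by $W_x$ and $\phi(x+t)(\rd t)^{m'}$ modulo $t^k$. The new $H$ lies in a conjugate of the old one, and $H^0$ preserves $\phi(x_*+t)^{1/m'}\rd t$.
\end{proof}

Let $\Omega_\kk$ be the completed algebraic closure of $\kk((u))$, with $\kk$ trivially valued and with valuation ring $\cO$. For $g=g_1t+g_2t^2+\cdots$ over $\Omega_\kk$ and $2\le i\le\infty$, set
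\begin{gather*}
 \rad_ig:=\inf_{2\le j\le i}|g_1/g_j|^{1/(j-1)},\qquad g^{\varpi}(t):=\frac{g(\varpi t)}{g_1\varpi}.
\end{gather*}
Thus $\rad_ig\ge|\varpi|$ means that $g^\varpi\in G_i(\cO)$, and strict inequality means, for $i<\infty$, that $g^\varpi$ reduces to $t$. We have
\begin{gather*}
 (g\circ h)^\varpi=g^{h_1\varpi}\circ h^\varpi,\qquad\rad_ig^{-1}=|g_1|\rad_ig.
\end{gather*}
If $i$ and $\rad_ig$ are finite, let $\hat g_i\in G_i(\kk)$ be the reduction of $g^\varpi$ for $|\varpi|=\rad_ig$. It is non-trivial, and well defined up to conjugation by a homothety.

In the rest of this section, Taylor series at points of $\bP^1(\Omega_\kk)$ are taken in the chart $z$ on $\cO$ and in the chart $1/z$ elsewhere. Then $\partial f^j(x)\in t\cO[[t]]$. Write $(f^j)^\#(x)$ for the modulus of its linear coefficient. The identity \eqref{eq:H} persists once $\sigma$ is composed with the change of chart.

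Let $c_1,\dots,c_{2d-2}$ be the zeros of the homogeneous Wronskian of $f$. For $x\notin\bP^1(\kk)$ put
\begin{gather*}
 \delta(x):=\max_{c\in\bP^1(\kk)}-\log[x,c],\qquad\lambda(x):=\sum_{j\ge1}d^{-j}\sum_i-\log[x,f^j(c_i)].
\end{gather*}
Since $f$ has good reduction, $f^\#(x)=\prod_i[x,c_i]$, and $\prod_{f(x_1)=x}[x_1,c]=[x,f(c)]$ for $c\in\bP^1(\kk)$. Consequently the averages over $f^{-j}(x)$ satisfy
\begin{gather}
 \operatorname{av}(-\log(f^j)^\#)\le\lambda(x),\quad
 \operatorname{av}(-\log[\cdot,c])\le\frac{\delta(x)}{d^j},\quad
 \operatorname{av}\lambda\le\frac{2\delta(x)}{d^j}.\label{eq:average}
\end{gather}
All three functions are non-negative. Averaging the first plus $d^{j/2}$ times finitely many of the others, we find for large $j$ a preimage at which the first is at most $\lambda(x)+o(1)$ and those others are $o(1)$. This replaces the inverse branches of \cite{Lyubich}.

\begin{lemma}\label{th:germ}
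Under the hypothesis of Proposition \ref{th:free}, there are $x,x'\in\bP^1(\Omega_K)\setminus\bP^1(K)$ with $f^r(x)=f^r(x')$ for some $r$, and integers $k_0\le k_1$, such that $\gamma:=\gamma_{x,x'}$ satisfies
\begin{gather}
 \rad_{k_0}\gamma<e^{-2\lambda(x)},\qquad\rad_{k_0}\gamma^{-1}<e^{-2\lambda(x')},\label{eq:small}\\
 \hat\gamma_{k_1}\ne\theta_{\ell,c}\quad\text{for all }\ell<k_0\text{ and all }c.\label{eq:nottheta}
\end{gather}
\end{lemma}

\begin{proof}
For $y_0\in\bP^1(K)$, let $\omega(y_0)$ be the different exponent of $X_{j_0}\to\bP^1$ above $y_0$, divided by the ramification index. By the Riemann--Hurwitz formula, $\sum\omega(y_0)>2$. The measure $\sum_{j\ge1}\sum_id^{-j}\delta_{f^j(c_i)}$ has mass $2$. So we can choose $y_0$, a point $y$ with $[y,y_0]=1/e$, and $\eta\in\bQ_{>0}$ such that $\omega(y_0)>\lambda(y)+\eta$. We normalize $|u|=1/e$.

Identify $K(X_{j_0})$ with the subfield of $\Omega_K$ generated by $f^{-j_0}(y)$. Let $\zeta$ be a uniformizer of the induced place, integral over the local ring at $y_0$. Then $|\rd\zeta/\rd y|=e^{\omega(y_0)}$. By \eqref{eq:average}, for every large $r$ there is $x\in f^{-r}(y)$ with
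\begin{gather*}
 |\rd\zeta/\rd x|>e^\eta\quad\text{and}\quad2\lambda(x)<\eta.
\end{gather*}

Let $T$ be the Tate algebra of the disk $|t|\le e^{-\eta}$. Its unit ball is integrally closed in its fraction field. Suppose that the Taylor series, with respect to $x$, of all points of $f^{-j_0}(y)$ lay in that fraction field. Then that of $\zeta$ would lie in the unit ball, whence $|\rd\zeta/\rd x|\le e^\eta$. So some $x''\in f^{-j_0}(y)$ has its Taylor series outside the fraction field. By \eqref{eq:average}, choose $x'\in f^{-(r-j_0)}(x'')$ with $\lambda(x')\le2d^{j_0-r}$. Then $\gamma\notin T$, so
\begin{gather*}
 \rad_\infty\gamma\le e^{-\eta}<e^{-2\lambda(x)}.
\end{gather*}

We claim that $\varrho':=\rad_\infty\gamma^{-1}<e^{-2\lambda(x')}$ if $r$ is large. Suppose first that $y_0$ lies in a cycle of totally ramified points. Then $x$ and $x'$ have the same reduction and the same distance from it. So $|\gamma_1|=1$ and $\varrho'\le e^{-\eta}$, which suffices.

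Otherwise, let $m$ be the local degree of $f^r$ at the reduction of $x'$. As $f$ is separable, it has at most two totally ramified points. No three consecutive points of an orbit ending at $y_0$ are among them, so $m=o(d^r)$. The series $\partial f^r(x')=\partial f^r(x)\circ\gamma^{-1}$ is bounded by $e^{-\eta}$ on $|t|<\varrho'$, and its $m$-th coefficient is a unit. Hence $-\log\varrho'\ge\eta/m>4d^{j_0-r}$. This proves the claim, and \eqref{eq:small} holds for some finite $k_0$.

Suppose that \eqref{eq:nottheta} fails for every $k_1\ge k_0$. Then $\rad_\infty\gamma=\rad_{k_0}\gamma=:|\varpi|$, and the whole series $\gamma^\varpi$ reduces to some $\theta_{\ell,c}$ with $c\ne0$. We have
\begin{gather*}
 \partial f^r(x')(\gamma_1\varpi\,\gamma^\varpi(t))=\partial f^r(x)(\varpi t),\qquad|\varpi|<1,\quad|\gamma_1\varpi|<1.
\end{gather*}
Divide by a largest coefficient of $\partial f^r(x')(\gamma_1\varpi t)$ and reduce. This gives $P_1(\theta_{\ell,c})=P_2(t)$ with polynomials $P_1,P_2$ and $P_1$ non-constant. So $\theta_{\ell,c}^\ell=t^\ell/(1+ct^\ell)$ is integral over $K[t]$, which is false.
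\end{proof}

\begin{proof}[Proof of Proposition \ref{th:free}]
Take $x,x'$ from Lemma \ref{th:germ}, and rename $u$ to be a uniformizer of $K(x,x')$. In the charts, $x$ and $x'$ are algebraic power series in $u$. By Fact \ref{th:cited}(1), their coefficients, those of $f$, and the $c_i$ lie in a finitely generated ring $R$.

Fix $j_1$ large. After inverting finitely many elements of $R$, every specialization $b$ preserves the following:
\begin{itemize}
\item the degree and the separability of $f$;
\item the orders in $u$ of $x-x(0)$, $x'-x'(0)$ and $\gamma_1,\dots,\gamma_{k_1}$;
\item condition \eqref{eq:nottheta};
\item the inequalities $f^j(c_i)\ne x(0)$ and $f^j(c_i)\ne x'(0)$ that hold for $j\le j_1$.
\end{itemize}
Then $\lambda(x)$ increases by at most $2d^{-j_1}\delta(x)$, and similarly for $x'$. So \eqref{eq:small} is preserved too. The ring $R$ does not depend on $N$.

Take $k\ge k_1$ as in Lemma \ref{th:groups}, and suppose that some $f_b$ is not $(k,N)$-free. Drop the index $b$, take $\kk',H,\sigma$ from Lemma \ref{th:structure}, and work in $\Omega_{\kk'}$. The coefficients of $\sigma$, and $1/\sigma_1$, are algebraic functions. They are therefore bounded by a product of finitely many factors $[\cdot,c]^{-1}$ with $c\in\bP^1(\kk')$.

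Let $\eta>0$. By \eqref{eq:average}, for large $j$ there is $x_j\in f^{-j}(x)$ at which these functions are at most $e^\eta$ and $\mu:=(f^j)^\#(x_j)\ge e^{-\lambda(x)-\eta}$. Since $\rad_\infty\partial f^j(x_j)\ge\mu$, the jet $\beta:=\partial f^j(x_j)\circ\sigma(x_j)^{-1}$ satisfies
\begin{gather*}
 |\beta_1|\ge\mu e^{-\eta},\qquad\rad_k\beta^{-1}\ge\mu^2e^{-2\eta}.
\end{gather*}
For small $\eta$, both quantities exceed $\rad_{k_0}\gamma$ by \eqref{eq:small}. In the same way $x'$ yields $\beta'$ with $\rad_k\beta'^{-1}>\rad_{k_0}\gamma^{-1}$. By \eqref{eq:H},
\begin{gather*}
 h:=\beta'^{-1}\circ\gamma\circ\beta\in H(\Omega_{\kk'}).
\end{gather*}
For $i\in\{k_0,k_1\}$ and $|\varpi|=\rad_i\gamma$, the outer factors in
\begin{gather*}
 h^{\varpi/\beta_1}=(\beta'^{-1})^{\gamma_1\varpi}\circ\gamma^\varpi\circ\beta^{\varpi/\beta_1}
\end{gather*}
reduce to $t$. Therefore $\rad_ih=|\varpi/\beta_1|<1$ and $\hat h_i=\hat\gamma_i$.

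In particular, the image of $h$ in $G_{k_0}$ is not defined over $\kk'$. So $H^0$ has non-trivial image in $G_{k_0}$, and Lemma \ref{th:groups}(1) excludes the second alternative of Lemma \ref{th:structure}. Thus $H$ contains the homotheties, and $h^{\varpi/\beta_1}$ lies in $U:=H\cap\{g_1=1\}$. The image of $U$ in $G_i$ is closed and defined over $\kk'$, so it contains $\hat\gamma_i$ for $i=k_0,k_1$. This contradicts Lemma \ref{th:groups}(2) and \eqref{eq:nottheta}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:mult}}\label{sec:proof}

We begin with the zero estimate. Let $\Gamma_s\subset\bA^{k+2}$ be the curve parametrized by $(z,f^s(z),\partial f^s(z))$. It is $\Phi$-invariant.

\begin{lemma}\label{th:zero}
Let $f$ be $(k,N)$-free with $N\ge2$. There is $C_1=C_1(d,k,N)$ such that $H_{\Gamma_s}(D)\ge d^s$ whenever $D\ge C_1d^{s/(N-1)}$.
\end{lemma}

\begin{proof}
Let $V_D$ be the zero set of the polynomials of degree $\le D$ vanishing on $\Gamma_s$. Let $e(D)\ge1$ be the largest dimension of a component of $V_D$ containing $\Gamma_s$. If $\Gamma_s\subset V\subset V_D$, then $H_V(D)=H_{\Gamma_s}(D)$. Hence
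\begin{gather*}
 \binom{D+e(D)}{e(D)}\le H_{\Gamma_s}(D)\le CDd^s.
\end{gather*}
So $e(D)<N$ for $D\ge D_0:=\lceil C'd^{s/(N-1)}\rceil$, where $C'$ depends only on $d,k,N$.

Fix an integer $B$, large in terms of $d$ and $k$. As $e(\cdot)$ is non-increasing, there is $\delta\in[D_0,B^{2N}D_0]$ with $e(\delta)=e(B^2\delta)=:e$. Let $V$ be the union of the $e$-dimensional components of $V_{B\delta}$ containing $\Gamma_s$, and let $W$ be one of least degree. All of them are components of $V_\delta$, and $H_V(B\delta)=H_W(B\delta)$. For large $B$, Lemma \ref{th:hilbert} then gives $\deg V<2\deg W$. Thus $V=W$, and $W\subset V_{B^2\delta}$ since $e(B^2\delta)=e$.

Let $P$ have degree $\le B\delta$ and vanish on $\Gamma_s$. The numerator of $P\circ\Phi$ has degree $\le B^2\delta$ and vanishes on $\Gamma_s$, hence on $W$. So $\overline{\Phi(W)}\subset V_{B\delta}$. This variety is irreducible, has dimension $e$, and contains $\Gamma_s$. It therefore equals $W$. As $e<N$, the variety $W$ does not dominate $\bA^2$. It projects onto the graph of $f^s$, so $\deg W\ge d^s$. Lemma \ref{th:hilbert} now gives $H_{\Gamma_s}(B\delta)=H_W(B\delta)\ge d^s$.
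\end{proof}

We prove \eqref{eq:main} and \eqref{eq:excess} in three cases. Note that $M=m_w\rho+O(1)$ as $\cS$ tends to $w\in\bP^1$ along a segment. So
\begin{gather}
 \text{a bound $M\le E_n\rho$ on $\sH^1$ implies $m_w\le E_n$ for all $w$.}\label{eq:slope}
\end{gather}
In proving \eqref{eq:excess} we may thus ignore any fixed finite set of points.

\subsection*{Case 1: $f$ is inseparable}
Write $a=a_0^q$ with $a_0'\ne0$ and $q$ a power of $p$. For large $n$ we have $D_q(f^n-a)=-(a_0')^q\neq0$. Lemma \ref{th:close} gives $M\le C\rho$. Also $m_w\le q$ outside a fixed finite set.

\subsection*{Case 2: $f$ is separable and $a$ is inseparable}
Now $(f^n-a)'=\prod_{j<n}f'\circ f^j$. Lemma \ref{th:close} and Fact \ref{th:lip} give $M\le Cn^2\rho$. At a multiple root $w$ with $w,a(w)\ne\infty$, the point $a(w)$ is a critical value of $f^n$. So there are only $O(n)$ multiple roots, and \eqref{eq:excess} follows from \eqref{eq:slope}.

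\subsection*{Case 3: $f$ and $a$ are separable, and some $X_j$ has genus $\ge2$}
Write $f=F_1/F_0$ with $F_1$ monic of degree $d>\deg F_0$. Enlarge the ring of Proposition \ref{th:free} to $R=\bF_p[b_1,\dots,b_\kappa]$, with $\kappa\ge2$, so that the $b_i$ include the coefficients of $F_0$, $F_1$ and $a$. The \emph{degree} of a polynomial over $R$ is the least total degree, counting the $b_i$, of a representative over $\bF_p$.

Take $N$ large in terms of $\kappa$ and $\epsilon$, and take $k$ from Proposition \ref{th:free}. Put $D:=\lceil C_1d^{n/(N-1)}\rceil$ and $z_j:=f^j(z)$.

\smallskip
\noindent\emph{Normal forms.} For $j\le n$, a polynomial over $R$ of degree $\le E$ in $z_0,\dots,z_j$ and some further variables can be written as
\begin{gather}
 \sum_{\bi}Q_\bi\,z_0^{i_0}\cdots z_{j-1}^{i_{j-1}},\qquad0\le i_0,\dots,i_{j-1}<d,\label{eq:normal}
\end{gather}
where $Q_\bi$ is a polynomial over $R$, of degree $\le CnE$, in $z_j$ and the further variables. To see this, repeatedly replace $z_l^d$ by $z_l^d-F_1(z_l)+z_{l+1}F_0(z_l)$. This does not raise the degree in the $z_l$. It raises the degree in the $b_i$ by at most $1$, and lowers $\sum_l(j-l)\deg_{z_l}$ of each monomial by at least $1$. The form \eqref{eq:normal} is unique, since $1,z,\dots,z^{d-1}$ is a basis of $K(z)$ over $K(f)$.

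\smallskip
\noindent\emph{The auxiliary polynomial.} Let $n=r+s$ and $\Lambda:=F_0(F_1'F_0-F_1F_0')$. Let $P\in\bF_p[x,y,g_1,\dots,g_k]$ have degree $\le D$. The group law of $G_k$ is matrix multiplication. So for a suitable integer $c=c(k)$,
\begin{gather*}
 P\bigl(x,z_0,\partial f^r(z_0)^{-1}\circ g\bigr)\prod_{j<r}\Lambda(z_j)^{cD}
\end{gather*}
is a polynomial over $R$ of degree $\le CDn$ in $x,g,z_0,\dots,z_r$. Let $Q_\bi(x,z_r,g)$ be the $d^r$ coefficients of its normal form. They have degree $\le CDn^2$. We impose
\begin{gather}
 Q_\bi(x,a(x),\partial a(x))=0\quad\text{for all }\bi.\label{eq:conditions}
\end{gather}
After clearing denominators, these are at most $d^r(C_2Dn^2)^{\kappa+1}$ linear conditions on $P$ over $\bF_p$. Let $s$ be least with $d^{2s-n}>(C_2Dn^2)^{\kappa+1}$. Then the solutions form a subspace $\mathcal P$ of codimension $<d^s$. For $N$ and then $n$ large, we have $s\le n$ and
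\begin{gather}
 Dn^3d^s\le d^{(1/2+\epsilon)n}.\label{eq:choice}
\end{gather}

For $P\in\mathcal P$, put $h:=P(z,f^s(z),\partial f^s(z))$. Substitute $z$ for $x$, $z_{s+j}$ for $z_j$, and $\partial f^n(z)$ for $g$ above. With \eqref{eq:conditions} this gives
\begin{gather}
 h\prod_{j=s}^{n-1}\Lambda(z_j)^{cD}=\sum_\bi\bigl(Q_\bi(z,f^n,\partial f^n)-Q_\bi(z,a,\partial a)\bigr)z_s^{i_0}\cdots z_{n-1}^{i_{r-1}}.\label{eq:identity}
\end{gather}
Each difference lies in the ideal generated by the $D_i(f^n-a)$, $0\le i\le k$. Lemma \ref{th:close} and Fact \ref{th:lip} bound all the other factors. Hence, for $\tilde h:=h\prod_{j<s}F_0(z_j)^{cD}$,
\begin{gather}
 \log|\tilde h|_\cS\le-M+CDn^3\rho.\label{eq:upper}
\end{gather}

\smallskip
\noindent\emph{The lower bound.} The function $\tilde h$ is a polynomial over $R$ of degree $\le CDn$ in $z_0,\dots,z_s$. Let $\mathcal C(P)\subset R$ be the set of coefficients of the monomials in its normal form. These have degree $\le CDn^2$.

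Let $b:R\to\overline{\bF}_p$ be a homomorphism. By Proposition \ref{th:free} and Lemma \ref{th:zero}, the polynomials of degree $\le D$ vanishing on the curve $\Gamma_s$ of $f_b$ form a subspace of codimension $\ge d^s$. It cannot contain $\mathcal P\otimes\overline{\bF}_p$. So $b$ does not kill all the sets $\mathcal C(P)$, $P\in\mathcal P$.

Apply Fact \ref{th:cited}(2) to these elements and to fixed generators of the relations among the $b_i$. Since $\bF_p$ is trivially valued, we obtain $P\in\mathcal P$ with
\begin{gather}
 \log\max_{\xi\in\mathcal C(P)}|\xi|\ge-C(Dn^2)^\kappa\ge-Cd^s.\label{eq:coeff}
\end{gather}
Fix this $P$. In particular, $h\ne0$.

Suppose that $\phi=\sum_{i<d}\phi_i(f(z))z^i$ and $\cS'\in\sH^1$. Apply Cramer's rule on the roots of $F_1(X)-yF_0(X)$, whose discriminant is a fixed non-zero polynomial in $y$. It gives
\begin{gather*}
 |\phi_i|_{\cS'}\le e^{C\rho(\cS')}\max_{\cS''\in f^{-1}(\cS')}|\phi|_{\cS''}.
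\end{gather*}
We have $\rho\le Cn$ on $f^{-j}(\cS_{\can})$ for $j\le s$. Iterating $s$ times and using \eqref{eq:coeff}, we find $\cS''\in f^{-s}(\cS_{\can})$ with $\log|\tilde h|_{\cS''}\ge-Cd^s-Cn^2$. As $\deg\tilde h\le CDd^s$, the Lipschitz property gives
\begin{gather*}
 \log|\tilde h|_\cS\ge-CDnd^s\rho.
\end{gather*}
Together with \eqref{eq:upper} and \eqref{eq:choice}, this proves \eqref{eq:main}.

Finally, let $w\ne\infty$ be a root with $m_w>k$ that is neither a pole nor a critical point of $a$. Then $f^n(w)\ne\infty$ and $(f^n)'(w)=a'(w)\ne0$. So $f^j(w)$ is finite and $\Lambda(f^j(w))\ne0$ for $j<n$. By \eqref{eq:identity}, $\ord_wh\ge m_w-k$. Since $\deg h\le CDd^s$, we obtain \eqref{eq:excess}.

\subsection*{Conclusion}
In Cases 1--3, \eqref{eq:diag} follows from \eqref{eq:excess}, applied with $\epsilon/2$. In the remaining case, $f$ and $a$ are separable and every $X_j$ has genus $\le1$. Section \ref{sec:affine} shows that $f$ is then dynamically affine and that $M\le n^C\rho$ unless $(f,a)$ is subadditive. This gives \eqref{eq:main}, and \eqref{eq:diag} follows by \eqref{eq:slope}.

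Put $u_n:=\log[f^n,a]_{\can}$. Let $g_f$ be the continuous dynamical Green function, with $\Delta g_f=\mu_f-\delta_{\cS_{\can}}$. By \cite[Proposition 2.9]{Oku13},
\begin{gather*}
 \Delta u_n=(d^n+\deg a)\nu_n^a-(f^n)^*\delta_{\cS_{\can}}-a^*\delta_{\cS_{\can}}.
\end{gather*}
Hence $(d^n+\deg a)(\nu_n^a-\mu_f)$ is the Laplacian of $u_n$ plus a uniformly bounded function. Integration by parts gives \eqref{eq:rate}.

Next, $\mu_f-d^{-n}(f^n)^*\delta_{\cS_{\can}}=d^{-n}\Delta(g_f\circ f^n)$, and $|\Delta u_n|$ has mass $O(d^n)$. So $\int u_n\rd\mu_f$ differs by $O(1)$ from a weighted average of $u_n$ over $f^{-n}(\cS_{\can})$, where $\rho\le Cn$. This gives \eqref{eq:mean}, after decreasing $\epsilon$.

If $f$ is not dynamically affine, \eqref{eq:excess} gives at least $d^n/(2k)$ distinct roots for large $n$. For $a=z$, the uniform probability measure on them is $f$-invariant and at most $3k\nu_n^a$. Its limit points are invariant and at most $3k\mu_f$. They equal $\mu_f$, because $\mu_f$ is ergodic \cite[Th\'eor\`eme A]{FR10}. \qed

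\section{The case of dynamically affine maps}\label{sec:affine}

For Galois closures of genus $\le1$ over $\mathbb C$, see \cite{Pakovich}.

\begin{lemma}\label{th:classify}
If $f$ is separable and every $X_j$ has genus $\le1$, then $f$ is dynamically affine.
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the Galois group of $X_j\to\bP^1$. It surjects onto $\Sigma_{j-1}$ and has order $\ge d^j$. For large $j$ we define a $\Sigma_j$-stable open set $A_j\subset X_j$. If the genus is eventually $1$, put $A_j:=X_j$.

Otherwise $\Sigma_j\subset\mathrm{PGL}_2(K)$, and these groups have arbitrarily long chains of normal subgroups. By Dickson's classification (see \cite{Faber}), for large $j$ the group $\Sigma_j$ is cyclic of order prime to $p$, dihedral, or of the form $V\rtimes\mu_\ell$ with $V$ a non-trivial $p$-group and $\ell<|V|$. If the $p$-part of $|\Sigma_j|$ is unbounded, the last type eventually occurs; let $A_j\cong\bG_a$ be the complement of the unique fixed point. If it is bounded, only the first two types eventually occur; let $A_j\cong\bG_m$ be the complement of the unique invariant pair of points. In all cases, let $T_j\subset\Sigma_j$ be the subgroup of translations.

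Suppose that $\Sigma''\lhd\Sigma'\subset\Sigma_j$ and that $(X_j/\Sigma'',\Sigma'/\Sigma'')\cong(X_{j-1},\Sigma_{j-1})$. We claim that $\Sigma''\subset T_j$. In genus $1$, this holds because the quotient map is \'etale. For $\bG_m$, an inversion in $\Sigma''$ would force $|\Sigma_{j-1}|\le2$. For $\bG_a$, commutators with a non-translation in $\Sigma''$ would give $\Sigma'\cap T_j\subset\Sigma''$, so that $p\nmid|\Sigma_{j-1}|$. The claim follows. Hence $A_j/\Sigma''=A_{j-1}$, translations correspond to translations, and
\begin{gather*}
 A_j/(\Sigma'\cap T_j)\cong A_{j-1}/T_{j-1}=:A.
\end{gather*}

Apply this with $\Sigma'=\Sigma_j$. Apply it also with $\Sigma'$ the Galois group of $X_j$ over the source of $f$, above which lies a copy of $X_{j-1}$. For the second choice, the natural map $A_j/(\Sigma'\cap T_j)\to A_j/T_j$ becomes a self-map $\psi$ of $A$. It is a quotient by translations, and it lifts $f$ through $\pi:A\to\bP^1$.
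\end{proof}

\begin{proposition}\label{th:affine}
Let $f$ be dynamically affine, and let $f$ and $a$ be separable. If $(f,a)$ is not a subadditive pair, then $M\le n^C\rho$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\psi_0\in\End(A)$ be the linear part of $\psi$. Choose a local parameter $\tau$ at the origin in which the formal group law has integral coefficients. If $A\ne\bG_a$, then $\End(A)$ is a finitely generated group, and the linear coefficients of its elements are algebraic over $\bF_p$. After rescaling $\tau$, all endomorphisms then have integral coefficients too.

Extend $|\cdot|_\cS$ to $\overline{K(z)}$. Fix $\alpha\in\pi^{-1}(z)$, and let $\beta$ range over the finite set $\pi^{-1}(a(z))$. Put $\Pi_\xi(\tau):=\pi(\xi+\tau)$ and
\begin{gather*}
 \Theta:=\Pi_\beta^{-1}\circ a\circ\Pi_\alpha,\qquad\Theta_n:=\Pi_\beta^{-1}\circ f^n\circ\Pi_\alpha.
\end{gather*}
The series $\Pi_\alpha$, $a\circ\Pi_\alpha$ and $\Pi_\beta^{-1}$ are fixed algebraic power series. By Facts \ref{th:lip} and \ref{th:cited}(1), they converge and are $e^{C\rho}$-Lipschitz on disks of radius $e^{-C\rho}$.

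Take a smaller disk $\mathsf D=\{|\tau|\le e^{-C'\rho}\}$ on which $|\Pi_\alpha-z|<\diam\cS$. Then $|(f^n-a)\circ\Pi_\alpha|=|f^n-a|_\cS$ on $\mathsf D$. By Lemma \ref{th:close}, $\Theta_n$ is defined on $\mathsf D$ and $|\Theta_n-\Theta|\le e^{-M+C\rho}$ there. Since $\pi$ is Galois, there is $\beta$ with $\psi^n(\alpha+\tau)=\beta+\Theta_n(\tau)$. Subtracting the value at $\tau=0$ in the group gives
\begin{gather}
 \sup_{\mathsf D}|\psi_0^n-\Theta|\le e^{-M+C\rho}.\label{eq:formal}
\end{gather}
If some coefficient of $\Theta$ is not in $K$, then \eqref{eq:nonconst} and \eqref{eq:formal} give $M\le C\rho$.

Suppose that $\Theta\in K[[\tau]]$. Let $Z\subset A^2$ be the curve over $K$ with generic point $(\alpha,\beta)$. The translate $Z-(\alpha,\beta)$ is the Zariski closure of the graph of $\Theta$, so it is defined over $K$. It therefore equals $Z-\xi$ for every $\xi\in Z$, and $Z$ is a coset of a subgroup.

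Suppose that $A=\bG_a$. In suitable coordinates, $\pi=z^\ell$ with $p\nmid\ell$. The degree of $K(\alpha,\beta)$ over $K(\alpha)$ is a power of $p$, and it divides $\ell$ because $\beta^\ell=a(\alpha^\ell)$. So $\beta=\chi(\alpha)$, where $\chi$ is an additive polynomial plus a constant. Then $(f,a)$ is a subadditive pair, which is excluded.

If $A\ne\bG_a$, then $[m]\circ\Theta=\theta$ for some $m\ge1$ and some non-zero $\theta\in\End(A)$. Put $\theta_n:=m\psi_0^n-\theta$, which is non-zero for large $n$, and $E:=\deg\theta_n$. By \eqref{eq:formal} and composition with the dual isogeny,
\begin{gather*}
 \sup_{\mathsf D}|[E](\tau)|\le e^{-M+C\rho}.
\end{gather*}
The first term of $[E](\tau)$ is $c\tau^q$ with $q\le p^{2\ord_pE}$ and $|c|\ge e^{-Cq}$. Hence $M\le Cq\rho$.

It remains to show that $\ord_pE=O(\log n)$. If $\psi_0$ and $\theta$ commute, they lie in a number field, and this follows from Fact \ref{th:cited}(3). If they do not, $\End(A)\otimes\bQ_p$ is a quaternion division algebra, and $\theta$ lies outside its closed subfield $\bQ_p(\psi_0)$. Then $\ord_pE$ is bounded.
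\end{proof}

\section{Proof of Theorem \ref{th:adelic} and an example}\label{sec:adelic}

\begin{proof}[Proof of Theorem \ref{th:adelic}]
We follow \cite{FR06,Oku16}. Put $d_n:=d^n+\deg a$. For a place $v$ of $L$, let
\begin{gather*}
 \Phi_v(\cS,\cS'):=\log[\cS,\cS']_{\can}-g_{f,v}(\cS)-g_{f,v}(\cS')
\end{gather*}
be the $f$-kernel, normalized so that $\mu_{f,v}$ has potential $0$ (see \cite[\S2]{Oku13}, \cite[\S10.2]{BR10}). Put
\begin{gather*}
 I_v:=-d_n^{-2}\sum_{w\ne w'}m_wm_{w'}\Phi_v(w,w').
\end{gather*}
Each root satisfies $d^n\hat h_f(w)=\hat h_f(a(w))\le C\hat h_f(w)+C$, so its canonical height is $O(d^{-n})$. The product formula, with its weights $N_v$, gives $\sum_vN_vI_v=O(d^{-n})$. Let $S$ consist of the given place and the places of bad reduction. For $v\notin S$ we have $I_v\ge0$.

For $v\in S$, let $\nu'$ be the image of $\nu_n^a$ under the retraction onto $\{\rho\le C_3n\}$. The function $g_{f,v}$ is H\"older continuous \cite[\S6]{FR06}. For large $C_3$ it therefore changes by at most $d^{-n}$ under this retraction. The energy $\mathcal E_v:=-\iint\Phi_v\,\rd\nu'\rd\nu'$ of $\nu'-\mu_{f,v}$ thus satisfies
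\begin{gather*}
 0\le\mathcal E_v\le I_v+Cd^{-n}+Cn\,d_n^{-2}\sum_wm_w^2.
\end{gather*}
Summing over $S$ and using \eqref{eq:diag}, we get $\mathcal E_v=O(nd^{-(1-\epsilon)n})$. By the Cauchy--Schwarz inequality,
\begin{gather*}
 \left|\int\phi\,\rd(\nu_n^a-\mu_f)\right|\le C\Lip(\phi)d^{-n}+\langle\phi,\phi\rangle^{1/2}\mathcal E_v^{1/2}.
\end{gather*}
This proves the estimate.

For optimality, take any admissible $f,a$ with coefficients algebraic over $\bF_p$. Then $\mu_f=\delta_{\cS_{\can}}$, and distinct roots lie in distinct residue classes. Put $\phi:=\sum_wm_w\min\{1,-\log[\cdot,w]_{\can}\}$. Then $\langle\phi,\phi\rangle=\sum m_w^2\ge d_n$ and $\Lip(\phi)\le e\max m_w$. Hence
\begin{gather*}
 \int\phi\,\rd(\nu_n^a-\mu_f)=\frac{\sum m_w^2}{d_n}\ge\frac{\max\{\Lip(\phi),\langle\phi,\phi\rangle^{1/2}\}}{e\,d_n^{1/2}}.\qedhere
\end{gather*}
\end{proof}

We end by showing that the exclusion of subadditive pairs is needed even when equidistribution holds. Let $1<q<d$ be powers of $p$, and put $f(z)=z+z^q+z^d$ and $a(z)=z$. For $n=p^j$,
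\begin{gather*}
 f^n(z)-z=z^{q^n}+z^{d^n}.
\end{gather*}
So along this sequence $M=q^n\log(1/r)$ at the point given by the disk $\{|z|\le r\}$ with $r<1$, and every finite root has multiplicity $q^n$. Here $M=o(d^n)$ at every point of $\sH^1$, so the roots equidistribute along this sequence. Yet \eqref{eq:diag} fails, and \eqref{eq:main} fails when $q^2>d$. The exponent $\log q/\log d$ takes every rational value in $(0,1)$.

\begin{thebibliography}{99}

\bibitem{BR10} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{Bridy} A. Bridy, The Artin--Mazur zeta function of a dynamically affine rational map in positive characteristic, arXiv:1306.5267.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.

\bibitem{Casale} G. Casale, Enveloppe galoisienne d'une application rationnelle de $\bP^1$, Publ. Mat. 50 (2006).

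\bibitem{Chardin} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, Bull. Soc. Math. France 117 (1989).

\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, J. Algebraic Geom. 8 (1999).

\bibitem{Faber} X. Faber, Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$, La Matematica 2 (2023).

\bibitem{FR06} C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, Math. Ann. 335 (2006).

\bibitem{FR10} C. Favre and J. Rivera-Letelier, Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique, Proc. Lond. Math. Soc. 100 (2010).

\bibitem{Hindes} W. Hindes, Dynamical Diophantine approximation exponents in characteristic $p$, arXiv:2209.09182.

\bibitem{Kollar} J. Koll\'ar, Sharp effective Nullstellensatz, J. Amer. Math. Soc. 1 (1988).

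\bibitem{Lyubich} M. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, Ergodic Theory Dynam. Systems 3 (1983).

\bibitem{NP} Yu. Nesterenko and P. Philippon (eds.), \emph{Introduction to algebraic independence theory}, Lecture Notes in Math. 1752, Springer, 2001.

\bibitem{Oku13} Y. Okuyama, Adelic equidistribution, characterization of equidistribution, and a general equidistribution theorem in non-archimedean dynamics, arXiv:1302.4303.

\bibitem{Oku16} Y. Okuyama, Algebraic zeros divisors on the projective line having small diagonals and small heights and their application to adelic dynamics, arXiv:1307.0887.

\bibitem{Oku18} Y. Okuyama, An a priori bound of rational functions on the Berkovich projective line, arXiv:1805.07668.

\bibitem{Osgood} C. F. Osgood, An effective lower bound on the ``Diophantine approximation'' of algebraic functions by rational functions, Mathematika 20 (1973).

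\bibitem{Pakovich} F. Pakovich, On rational functions whose normalization has genus zero or one, arXiv:1609.03482.

\bibitem{Yu} K. Yu, Linear forms in $p$-adic logarithms III, Compositio Math. 91 (1994).

\end{thebibliography}

\end{document}
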